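\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Non-vanishing Criteria for\\ Double and Triple Schubert Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fan, Xiong and Yao showed that the single Schubert coefficients determine which triple coefficients $c_{u,v}^w(t;y)$ vanish. They conjectured a similar criterion for the double coefficients $c_{u,v}^w(t)$, and proved one direction in general and the other in three cases. The conjecture was later settled by Zeng, Hasan, Yang, Meng and Kvinge. We give a short proof of both criteria for arbitrary permutations. Given classical facts, it consists of one dimension count and two short lemmas. It needs no combinatorial rule and no positivity theorem for triple coefficients. We also prove the criterion for double coefficients in all Lie types.
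\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Schubert polynomials $\Sch_w(x)$, $w\in S_\infty$, of Lascoux and Sch\"utzenberger form a basis of $\Z[x]$, and their double versions $\Sch_w(x;t)$ form a basis of $\Z[t][x]$ over $\Z[t]$. The \emph{triple Schubert coefficients} are given by
\begin{equation}\label{eq:def}
\Sch_u(x;y)\cdot\Sch_v(x;t)=\sum_{w\in S_\infty}c_{u,v}^w(t;y)\cdot\Sch_w(x;t).
\end{equation}
They specialize to the \emph{double} coefficients $c_{u,v}^w(t)=c_{u,v}^w(t;t)$ and the \emph{single} coefficients $c_{u,v}^w=c_{u,v}^w(0;0)$. These are the structure constants of the equivariant and the ordinary cohomology of flag varieties. Following Chen, Fan, Xiong and Yao \cite{CFXY}, we record where they are nonzero by three \emph{supports}:
\begin{align*}
\supp^1(u,v)&=\{w: c_{u,v}^w\neq0\},\\
\supp^2(u,v)&=\{w: c_{u,v}^w(t)\neq0\},\\
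\supp^3(u,v)&=\{w: c_{u,v}^w(t;y)\neq0\}.
\end{align*}

We write $\le$ for the Bruhat order and $\preceq$ for the left weak order. Thus $u'\preceq u$ means that $u=u_1u'$ with $\ell(u)=\ell(u_1)+\ell(u')$, and it implies $u'\le u$. Our goal is a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
For all $u,v\in S_\infty$,
\begin{align}
\supp^3(u,v)&=\bigcup_{u'\preceq u}\supp^i(u',v)\qquad(i=1,2,3),\label{eq:triple}\\
\supp^2(u,v)&=\supp^3(u,v)\cap\supp^3(v,u),\label{eq:B}\\
\supp^2(u,v)&=\bigcup_{u'\preceq u,\ v'\preceq v}\supp^1(u',v)\cap\supp^1(u,v').\label{eq:A}
\end{align}
\end{theorem}

Identities \eqref{eq:A} and \eqref{eq:B} are Conjectures A and B of \cite{CFXY}. Theorem \ref{thm:main} contains the main results of that paper, which are:
\begin{itemize}
\item identity \eqref{eq:triple} \cite[Theorem 2.2]{CFXY};
\item the equivalence of the two conjectures, and their ``$\subseteq$'' part \cite[Theorem 1.1]{CFXY};
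\item their ``$\supseteq$'' part in the Pieri, separated descents and inverse Grassmannian cases \cite[Theorem 1.3]{CFXY}.
\end{itemize}
The conjectures were proved in general by Zeng, Hasan, Yang, Meng and Kvinge, using their system PatternMiner \cite[\S B.1.8]{ZHYMK}.

We show that a nonzero double coefficient stays nonzero when $u$ is raised in the weak order below $w$, and that $u$ can be lowered until the coefficient is a nonzero constant. Anderson, Richmond and Yong \cite{ARY} followed this plan for Grassmannians, using edge labeled tableaux. Analogues for $G/B$ are discussed in \cite{RYY}.

\subsection{The ``$\supseteq$'' part via a dimension count}
Put $\alpha_k=t_{k+1}-t_k$ and $\N[\alpha]=\Z_{\ge0}[\alpha_1,\alpha_2,\ldots]$. Raising is governed by the inequality
\begin{equation}\label{eq:ineq}
c_{u,v}^w(t)-\alpha_k\cdot c_{s_ku,v}^w(t)\in\N[\alpha]\qquad\text{whenever } s_ku<u\le w.
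\end{equation}
This inequality and its application to the conjectures are due to \cite[Theorem B.1.5]{ZHYMK}, where the proof uses positivity of multidegrees.\footnote{Our account of \cite{ZHYMK} is based on its main text and on excerpts from its appendix.} We read \eqref{eq:ineq} off directly from Graham's positivity theorem \cite{Graham}. The left side is the integral of a Schubert class over $s_kX^u\cap X_w$. This intersection is proper because it lies in a Richardson variety and misses one of its points.

\subsection{The ``$\subseteq$'' part via an exchange argument}
In \cite{CFXY}, identity \eqref{eq:triple} and the ``$\subseteq$'' part rest on the theorem of Gao and Xiong \cite{GX} that $c_{u,v}^w(t;y)\in\N[t_i-y_j]$, which had been conjectured by Samuel. Its case $y=0$ has a second proof by Hwang \cite{Hwang}, through a lift to larger symmetric groups. We need neither result. The point is that lowering \emph{both} $u$ and $v$ to reach a nonzero constant is elementary. One can then restore $v$ by \eqref{eq:ineq}, one letter at a time, removing a letter from $u$ at each step. Only constant and linear coefficients occur along the way.

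The table compares the three approaches.
\begin{center}\small
\begin{tabular}{c|c|c}\hline
 & \eqref{eq:triple} and the ``$\subseteq$'' part & the ``$\supseteq$'' part\\\hline
\cite{CFXY} & triple positivity \cite{GX} & three cases: Pieri rules, puzzles, preclans\\
\cite{ZHYMK} & quoted from \cite{CFXY} & all cases: \eqref{eq:ineq} using multidegrees\\
here & Lemmas \ref{lem:both} and \ref{lem:linear}, with \eqref{eq:ineq} & all cases: \eqref{eq:ineq} by a dimension count\\\hline
\end{tabular}
\end{center}

\begin{example}\label{eg}
We borrow the running example $u=312=s_2s_1$, $v=231=s_1s_2$ from \cite{CFXY}. For $u'=e,s_1,u$, the set $\supp^1(u',v)$ is $\{231\}$, $\{321\}$, $\{4213\}$ respectively. The union of these sets is $\supp^3(u,v)$. Discarding $231$, which is not above $u$, leaves $\supp^2(u,v)=\{321,4213\}$.
\end{example}

Section \ref{sec:basic} lists the classical facts that we use. Theorem \ref{thm:main} is proved in Sections \ref{sec:raise} and \ref{sec:lower}. The last two sections are not needed for that proof. Section \ref{sec:types} extends \eqref{eq:A} to all Lie types, as predicted in \cite{CFXY}, and Section \ref{sec:sat} recovers triple saturation.

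\section{Basic Properties}\label{sec:basic}

\subsection{Schubert polynomials}
Our reference is \cite[Chapters IV and VI]{Mac}. The polynomials $\Sch_w(x)=\Sch_w(x;0)$ have nonnegative coefficients. The coefficient $c_{u,v}^w(t)$ is symmetric in $u,v$ and homogeneous of degree $\ell(u)+\ell(v)-\ell(w)$. Specialization gives
\begin{equation}\label{eq:chain}
\supp^1(u,v)\subseteq\supp^2(u,v)\subseteq\supp^3(u,v).
\end{equation}
The symmetry $\Sch_u(x;t)=(-1)^{\ell(u)}\Sch_{u^{-1}}(t;x)$ turns the divided difference recursion into
\begin{equation}\label{eq:left}
\Sch_u(x;t)-\alpha_k\cdot\Sch_{s_ku}(x;t)=\Sch_u(x;s_kt)\qquad\text{if }s_ku<u.
\end{equation}
The coefficient of $\Sch_z(x;t)$ in a polynomial $f$ is $(\partial_zf)|_{x=t}$. For $f=\Sch_u(x;y)$ this is the Cauchy formula
\begin{equation}\label{eq:cauchy}
\Sch_u(x;y)=\sum_{u'\preceq u}\Sch_{u(u')^{-1}}(t;y)\cdot\Sch_{u'}(x;t).
\end{equation}
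Multiplying by $\Sch_v(x;t)$, we get
\begin{equation}\label{eq:expand}
c_{u,v}^w(t;y)=\sum_{u'\preceq u}\Sch_{u(u')^{-1}}(t;y)\cdot c_{u',v}^w(t).
\end{equation}
The polynomials $\Sch_z(t;y)=\pm\Sch_{z^{-1}}(y;t)$ are linearly independent over $\Z[t]$, so
\begin{equation}\label{eq:3from2}
\supp^3(u,v)=\bigcup_{u'\preceq u}\supp^2(u',v).
\end{equation}

\subsection{Schubert varieties}
Our reference is \cite{AF}. Given $u,v,w$, choose $n$ such that they lie in $S_n$. Let $B$, $B^-$ and $T$ be the upper triangular, lower triangular and diagonal subgroups of $G=GL_n(\mathbb{C})$. The Schubert varieties
\[
X_w=\overline{BwB/B},\qquad X^u=\overline{B^-uB/B}=w_0X_{w_0u}
\]
have dimension $\ell(w)$ and codimension $\ell(u)$ in $G/B$. The point $zB$ lies in $X_w$ if and only if $z\le w$, and in $X^u$ if and only if $z\ge u$. If $s_ku<u$, then $X^{s_ku}$ contains $X^u$ and is stable under $s_k$.

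We work in $H_T^*(G/B)$, with signs chosen so that the simple roots of $B$ are $\alpha_1,\ldots,\alpha_{n-1}$. The polynomial $\Sch_z(x;t)$ represents $[X^z]$ for $z\in S_n$, and it represents zero for $z\notin S_n$ (put $x_i=t_i$ for $i>n$). The pushforward $\int$ to a point satisfies $\int[X^z][X_w]=\delta_{z,w}$. Hence \eqref{eq:def} gives
\begin{equation}\label{eq:int}
c_{u,v}^w(t;y)=\int\Sch_u(x;y)\,[X^v]\,[X_w].
\end{equation}
A permutation matrix $\sigma$ induces a ring automorphism of $H_T^*(G/B)$ commuting with $\int$. It fixes $x_i$, sends $t_i$ to $t_{\sigma(i)}$, and sends $[V]$ to $[\sigma V]$.

We use two classical theorems. Subvarieties are closed and irreducible.

\begin{theorem}[{\cite{Rich}; see also \cite[\S1.3]{Brion}}]\label{thm:rich}
If $u\le w$, then $X^u\cap X_w$ is irreducible of dimension $\ell(w)-\ell(u)$. Otherwise it is empty.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Graham}}]\label{thm:graham}
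Every $T$-stable subvariety $V\subseteq G/B$ has class $[V]=\sum_zf_z[X_z]$ with $f_z\in\N[\alpha]$. Equivalently, $\int[X^v][V]\in\N[\alpha]$ for all $v$.
\end{theorem}

Two subvarieties \emph{meet properly} if each component of their intersection has the expected codimension, or equivalently at least that codimension. The product of their classes is then a nonnegative integer combination of the classes of the components \cite[\S8.2]{Fulton}. For $T$-stable subvarieties the components are $T$-stable, and the same holds equivariantly. So Theorem \ref{thm:graham} gives
\begin{equation}\label{eq:pos}
\int[X^v]\,[V]\,[V']\in\N[\alpha]\qquad\text{if $V,V'$ are $T$-stable and meet properly.}
\end{equation}
In particular $c_{u,v}^w(t)\in\N[\alpha]$. Finally, \eqref{eq:int} and Theorem \ref{thm:rich} show that
\begin{equation}\label{eq:bruhat}
w\in\supp^3(u,v)\ \Longrightarrow\ v\le w.
\end{equation}

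\section{The Raising Step}\label{sec:raise}

This section proves \eqref{eq:ineq} and the following consequence.

\begin{theorem}\label{thm:raise}
Let $u'\preceq u\le w$. If $c_{u',v}^w(t)\neq0$, then $c_{u,v}^w(t)\neq0$.
\end{theorem}

\begin{lemma}\label{lem:proper}
If $s_ku<u\le w$, then $s_kX^u$ and $X_w$ meet properly.
\end{lemma}

\begin{proof}
Since $X^{s_ku}$ contains $X^u$ and is stable under $s_k$,
\[
s_kX^u\cap X_w\subseteq X^{s_ku}\cap X_w.
\]
The point $uB$ lies in the right side, because $s_ku<u\le w$. It does not lie in the left side, because $s_kuB\notin X^u$. By Theorem \ref{thm:rich}, the right side is irreducible of dimension $\ell(w)-\ell(u)+1$. So the left side has dimension at most $\ell(w)-\ell(u)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ineq} and Theorem \ref{thm:raise}]
Let $s_ku<u\le w$. Identity \eqref{eq:left} says that $[X^u]-\alpha_k[X^{s_ku}]=[s_kX^u]$. Therefore
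\[
c_{u,v}^w(t)-\alpha_k\cdot c_{s_ku,v}^w(t)=\int[X^v]\,[s_kX^u]\,[X_w],
\]
which lies in $\N[\alpha]$ by Lemma \ref{lem:proper} and \eqref{eq:pos}. This is \eqref{eq:ineq}. As $c_{s_ku,v}^w(t)$ also lies in $\N[\alpha]$, the theorem follows for $u'=s_ku$. In general, apply this case along a saturated chain from $u'$ to $u$ in the left weak order. Every member of the chain is $\le w$.
\end{proof}

\begin{example}
In Example \ref{eg}, take $k=2$, so that $s_ku=s_1$. For $w=321$, the left side of \eqref{eq:ineq} is $(\alpha_1+\alpha_2)-\alpha_2\cdot1=\alpha_1$. For $w=231$ it is $0-\alpha_2\cdot\alpha_1$, so the hypothesis $u\le w$ is needed.
\end{example}

\section{The Lowering Step}\label{sec:lower}

We now pass from double coefficients to single ones.

\begin{theorem}\label{thm:lower}
If $c_{u,v}^w(t)\neq0$, then $c_{u',v}^w\neq0$ for some $u'\preceq u$.
\end{theorem}

The first lemma allows both factors to be lowered. The second is the linear case of the theorem.

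\begin{lemma}\label{lem:both}
If $c_{u,v}^w(t)\neq0$, then $c_{u',v'}^w\neq0$ for some $u'\preceq u$ and $v'\preceq v$.
\end{lemma}

\begin{proof}
Passing to a minimal pair, we may assume that $c_{u',v'}^w(t)=0$ for all pairs $u'\preceq u$, $v'\preceq v$ other than $(u,v)$. Consider the identity $\Sch_u(x)\Sch_v(x)=\sum_zc_{u,v}^z\Sch_z(x)$. Expand every Schubert polynomial in it by \eqref{eq:cauchy} with $y=0$, and take the coefficient of $\Sch_w(x;t)$. Only one term survives on the left, and we obtain
\[
c_{u,v}^w(t)=\sum_{z\succeq w}c_{u,v}^z\cdot\Sch_{zw^{-1}}(t).
\]
So the nonzero polynomial $c_{u,v}^w(t)$ has nonnegative coefficients in the $t_i$, and it is positive at $t=(1,1,\ldots)$. Being a polynomial in the differences $\alpha_k$, it takes the same value at $t=0$.
\end{proof}

\begin{lemma}\label{lem:linear}
If $c_{u,v}^w(t)$ is nonzero of degree one, then $c_{u',v}^w\neq0$ for some $u'\prec u$.
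\end{lemma}

\begin{proof}
Suppose not. For $u'\prec u$ the coefficient $c_{u',v}^w(t)$ is constant by degree, so it is zero. Then \eqref{eq:expand} gives
\[
c_{u,v}^w(t;y)=c_{u,v}^w(t)=\sum_{k=1}^{n-1}a_k\alpha_k,\qquad a_k\ge0.
\]
Apply $w_0\in S_n$ to \eqref{eq:int}, keeping $y$ fixed. Since $w_0\alpha_k=-\alpha_{n-k}$, we get
\[
-\sum_{k=1}^{n-1}a_k\alpha_{n-k}=\int\Sch_u(x;y)\,[X_{w_0v}]\,[X^{w_0w}]=c_{u,w_0w}^{w_0v}(t;y).
\]
At $y=t$ the right side lies in $\N[\alpha]$. Hence every $a_k$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:both}, there are $u'\preceq u$ and $v'\preceq v$ with $c_{u',v'}^w\neq0$. Choose them with $v'$ as long as possible. Suppose that $v'\neq v$, and pick $k$ with $v'\prec s_kv'\preceq v$. By \eqref{eq:chain} and \eqref{eq:bruhat}, we have $s_kv'\le v\le w$. So Theorem \ref{thm:raise}, applied to the second factor, shows that $c_{u',s_kv'}^w(t)\neq0$. This coefficient has degree one. Lemma \ref{lem:linear} gives $u''\prec u'$ with $c_{u'',s_kv'}^w\neq0$, contrary to the choice of $v'$. Thus $v'=v$.
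\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i=2$, identity \eqref{eq:triple} is \eqref{eq:3from2}. The case $i=3$ follows because $\preceq$ is transitive, and the case $i=1$ follows from Theorem \ref{thm:lower} and \eqref{eq:chain}.

The inclusion ``$\subseteq$'' in \eqref{eq:B} holds by \eqref{eq:chain} and the symmetry of $\supp^2$. Conversely, let $w$ lie in both triple supports. From $w\in\supp^3(v,u)$ and \eqref{eq:bruhat} we get $u\le w$. From $w\in\supp^3(u,v)$ and \eqref{eq:3from2} we get $c_{u',v}^w(t)\neq0$ for some $u'\preceq u$. Theorem \ref{thm:raise} now gives $w\in\supp^2(u,v)$.

Substituting \eqref{eq:triple} with $i=1$ into \eqref{eq:B} yields \eqref{eq:A}.
\end{proof}

\section{Other Lie Types}\label{sec:types}

In this section $G$ is any connected complex semisimple group, with Weyl group $W$. Put $c_{u,v}^w(t)=\int[X^u][X^v][X_w]$, let $c_{u,v}^w$ be its constant term, and define $\supp^1$ and $\supp^2$ as before.

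\begin{theorem}
Identity \eqref{eq:A} holds for all $u,v\in W$.
\end{theorem}

Theorems \ref{thm:rich} and \ref{thm:graham} hold for $G$. So do the formulas
\begin{equation}\label{eq:action}
[s_kX^u]=\begin{cases}[X^u]-\alpha_k[X^{s_ku}],&s_ku<u,\\ [X^u],&s_ku>u,\end{cases}
\end{equation}
where the $\alpha_k$ are the simple roots; see \cite{MNS}. Hence Section \ref{sec:raise} applies without change. Lemma \ref{lem:both} is special to type $A$. In its place we use the family of all translates of $X^u$, a device familiar from Kleiman's transversality theorem (see \cite[\S1.3]{Brion}).

\begin{proof}
If $c_{u,v'}^w\neq0$, then $u\le w$. So ``$\supseteq$'' follows from Theorem \ref{thm:raise}. For ``$\subseteq$'', it suffices to prove Theorem \ref{thm:lower} for $G$ and apply it to each factor.

Passing to a minimal $u$, assume that $c=c_{u,v}^w(t)\neq0$ and that $c_{u',v}^w(t)=0$ for all $u'\prec u$. We must show that $c$ has a nonzero constant term. By \eqref{eq:action}, the $H_T^*(\mathrm{pt})$-span of the classes $[X^{u'}]$ with $u'\prec u$ is $W$-stable, and it contains $[\sigma X^u]-[X^u]$ for every $\sigma\in W$. Thus
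\begin{equation}\label{eq:const}
\int[\sigma X^u]\,[X^v]\,[X_w]=c\qquad\text{for all }\sigma\in W.
\end{equation}
Let $\pi_1,\pi_2$ be the projections of $G/B\times G/B^-$, and put
\[
\Omega=\{(p,gB^-):p\in gX^u\},\qquad \zeta=\pi_{2*}\big([\Omega]\cdot\pi_1^*([X^v][X_w])\big)\in H_T^*(G/B^-).
\]
The variety $\Omega$ is stable under the diagonal action of $G$, so it is a locally trivial family over each factor. Its fiber over $\sigma B^-$ is $\sigma X^u$. By \eqref{eq:const}, the class $\zeta$ restricts to $c$ at every $T$-fixed point. Restriction to the fixed points is injective, so $\zeta=c\cdot1\neq0$.

Local triviality over $G/B$ shows that $\Omega$ meets $\pi_1^{-1}(X^v\cap X_w)$ properly. Hence $\zeta$ is the class of an effective cycle, which must be nonzero. A nonzero effective cycle on a projective variety has positive degree. So the image $c_{u,v}^w\cdot1$ of $\zeta$ in ordinary cohomology is nonzero.
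\end{proof}

\section{Triple Saturation Property}\label{sec:sat}

We return to type $A$ and fix $k$. Partitions $\lambda$ with at most $k$ parts index the $k$-Grassmannian permutations $w_\lambda$, and we write $\lambda$ for $w_\lambda$ in the coefficients. The second assertion below is \cite[Theorem 6.4]{CFXY}.

\begin{coro}
We have $c_{\lambda,\mu}^\nu(t;y)\neq0$ if and only if $c_{\lambda\cap\nu,\mu}^\nu(t)\neq0$. Consequently, for every integer $N\ge1$,
\[
c_{\lambda,\mu}^\nu(t;y)\neq0\iff c_{N\lambda,N\mu}^{N\nu}(t;y)\neq0.
\]
\end{coro}

\begin{proof}
The permutations $u'\preceq w_\lambda$ are the $w_{\lambda'}$ with $\lambda'\subseteq\lambda$. By \eqref{eq:3from2}, the triple coefficient is nonzero exactly when $c_{\lambda',\mu}^\nu(t)\neq0$ for some $\lambda'\subseteq\lambda$. Such a $\lambda'$ lies in $\lambda\cap\nu$ by \eqref{eq:bruhat} and symmetry, and Theorem \ref{thm:raise} lets us enlarge it to $\lambda\cap\nu$. This proves the first assertion.

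The equivariant saturation theorem \cite[Theorem 1.1]{ARY} states that $c_{\kappa,\mu}^\nu(t)\neq0$ if and only if $c_{N\kappa,N\mu}^{N\nu}(t)\neq0$. Apply it to $\kappa=\lambda\cap\nu$, for which $N\kappa=N\lambda\cap N\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Anderson and W. Fulton, \textit{Equivariant Cohomology in Algebraic Geometry}, Cambridge Stud. Adv. Math. 210, Cambridge University Press, 2024.

\bibitem{ARY} D. Anderson, E. Richmond and A. Yong, Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians, \textit{Compos. Math.} 149 (2013), 1569--1582.

\bibitem{Brion} M. Brion, Lectures on the geometry of flag varieties, in \textit{Topics in Cohomological Studies of Algebraic Varieties}, Birkh\"auser, 2005, 33--85.

\bibitem{CFXY} Y. Chen, N.J.Y. Fan, R. Xiong and M. Yao, Non-vanishing of single, double, and triple Schubert structure constants, arXiv:2608.17378.

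\bibitem{Fulton} W. Fulton, \textit{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GX} Y. Gao and R. Xiong, Graham positivity of triple Schubert calculus, preprint, 2025.

\bibitem{Graham} W. Graham, Positivity in equivariant Schubert calculus, \textit{Duke Math. J.} 109 (2001), 599--614.

\bibitem{Hwang} B.-H. Hwang, Coefficient lifting for skew divided differences and triple Schubert coefficients, arXiv:2610.21053.

\bibitem{Mac} I.G. Macdonald, \textit{Notes on Schubert Polynomials}, Publications du LaCIM 6, Montr\'eal, 1991.

\bibitem{MNS} L.C. Mihalcea, H. Naruse and C. Su, Left Demazure--Lusztig operators on equivariant (quantum) cohomology and K-theory, \textit{Int. Math. Res. Not.} (2022), no. 16.

\bibitem{Rich} R.W. Richardson, Intersections of double cosets in algebraic groups, \textit{Indag. Math. (N.S.)} 3 (1992), 69--77.

\bibitem{RYY} C. Robichaux, H. Yadav and A. Yong, The A$\cdot$B$\cdot$C$\cdot$Ds of Schubert calculus, arXiv:1906.03646.

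\bibitem{ZHYMK} M.R. Zeng, J. Hasan, X. Yang, E.X. Meng and H. Kvinge, PatternMiner: automated mathematical discovery through LLM-guided training and interpretation of small models, arXiv:2611.33966.

\end{thebibliography}

\end{document}
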